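\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conventions and Notations}
\newtheorem*{example}{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Wecken theorems for arbitrary domains]
{Minimum numbers and Wecken theorems\\ for arbitrary domains}
\author{Claude}
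\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20; Secondary 55Q15, 55Q25, 55R70}
\keywords{Coincidence, root, minimum number, Nielsen number, Wecken property,
projective plane, Hopf invariant}

\begin{abstract}
Koschorke's Nielsen number $N^\#$ is a lower bound for the minimum number $MCC$
of coincidence components of two maps $M^m\to N^n$. Equality is known when
$m<2n-2$. Beyond this range it has been studied mainly when $M$ is a sphere.

We prove that $MCC\equiv N^\#$ for \emph{all} closed manifolds $M$, of any
dimension, if $N$ is a sphere or the real, complex or quaternionic projective
plane. No other closed manifold $N$ has this property, with the possible
exception of fake quaternionic planes. If $\pi_1(N)$ has more than two elements
and $n\ge2$, there are counterexamples in every dimension $m\geq 2n-1$. For
$n\neq8$ we also determine the targets for which, whatever the domain,
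$N^\#(f,f)=0$ implies that $f$ can be moved off itself by a small deformation.
\end{abstract}

\maketitle

\section{Introduction and discussion of results}

Topological coincidence theory starts from the following problem.

\medskip
\emph{How far can the coincidence set of two maps be simplified by deforming the
maps?}
\medskip

Let $f_1,f_2\colon M^m\to N^n$ be maps between connected smooth manifolds without
boundary, $M$ compact, and put $C(f_1,f_2)=\{x\mid f_1(x)=f_2(x)\}$. The minimum
number of coincidence (path) components is
\begin{equation}
 MCC(f_1,f_2)=\min\{\,\#\pi_0(C(f_1',f_2'))\mid f_1'\sim f_1,\ f_2'\sim f_2\,\},
\end{equation}
and the pair is called \emph{loose} if this number is zero. The strongest of
Koschorke's Nielsen numbers, $N^\#(f_1,f_2)$, is a lower bound for it (see
section 2). Results which assert equality are known as \emph{Wecken theorems};
compare \cite[Question 1.13]{Ko3}. For general manifolds the best one says that
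\begin{equation}\label{stable}
 MCC\equiv N^\#\qquad\text{if } m<2n-2
\end{equation}
(cf.\ \cite[1.10]{Ko1}, \cite[4.9]{Ko4}).

Outside this range the central result of \cite{Ko4} is its theorem 1.19. It
compares the following conditions on a map $f\colon M\to N$, each of which
implies the next one (we keep the numbering used there).
\begin{enumerate}
\item[(ii)] $(f,f)$ is loose by small deformation; equivalently, $f^*TN$ has a
 nowhere zero section (cf.\ \cite[2.13]{DG}).
\item[(iii)] $(f,f)$ is loose.
\item[(iv)] $N^\#(f,f)=0$.
\end{enumerate}
\emph{When $M=S^m$}, they are equivalent for all $f$ precisely if the ``Wecken
condition'' holds: suspension must be injective on the image of the boundary
homomorphism $\pi_m(N)\to\pi_{m-1}(S^{n-1})$ of the tangent sphere bundle. The
same condition decides whether $MCC\equiv N^\#$ for maps from $S^m$ to a
projective space or spherical space form other than a sphere \cite[1.20]{Ko4}.
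For space forms it was worked out in the first eight nonstable dimensions by
Koschorke and Randall \cite{KR}, following \cite{GR}. A secondary obstruction
for $m=2n-2$ is outlined in \cite{Ko5}.

In this paper we drop all restrictions on the domain and on its dimension.

\begin{defn}
A manifold $N$ is a \emph{Wecken target} if $MCC(f_1,f_2)=N^\#(f_1,f_2)$ for
every closed manifold $M$ and all $f_1,f_2\colon M\to N$.

A \emph{fake quaternionic plane} is a closed simply connected manifold which has
the integral cohomology ring of $\HH P(2)$ but is not homeomorphic to it
(examples are given in \cite{EK}).
\end{defn}

\begin{thm}\label{main}
Let $N$ be a closed $n$-manifold.
\begin{enumerate}
\item[(a)] If $N$ is homeomorphic to
\[ S^n,\qquad \R P(2),\qquad \CC P(2)\qquad\text{or}\qquad \HH P(2), \]
then $N$ is a Wecken target.
\item[(b)] If $N$ is homeomorphic to none of these and is not a fake
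quaternionic plane, then for every $m\geq5n$ there are a closed $m$-manifold $M$
and maps $f_1,f_2\colon M\to N$ such that
\[ N^\#(f_1,f_2)=0<MCC(f_1,f_2). \]
\end{enumerate}
\end{thm}

In particular, the closed Wecken targets are completely classified in all
dimensions $n\neq8$. The main point of (a) concerns the three planes. The circle
is treated in \cite[3.8]{Ko4}, for other spheres little more than the
Pontryagin--Thom construction is needed, and for maps between surfaces one
should compare \cite{Je}.

\begin{example}\textbf{Projective spaces.}
For $\K=\R,\CC$ or $\HH$, the space $\K P(n')$ is a Wecken target if and only if
$n'\leq2$. The Cayley plane is not a Wecken target.
\end{example}

For most fundamental groups the counterexamples begin almost at the edge of the
stable range, and one of the two maps can be taken to be a constant map $*$.

\begin{thm}\label{roots}
Let $N$ be closed and not simply connected, $n\geq2$. Exclude the case where
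simultaneously $n\in\{2,4,8\}$, $\pi_1(N)\cong\Z_2$, and the universal covering
space is a mod $2$ homology sphere.

Then for every $m\geq2n-1$ there are a closed $m$-manifold $M$ and a map
$f\colon M\to N$ such that $N^\#(f,*)=0<MCC(f,*)$.
\end{thm}

\begin{cor}\label{range}
For every $n\geq2$, the assertion ``$MCC\equiv N^\#$ for all $M^m$ and $N^n$'',
which holds for $m\leq2n-3$ by \eqref{stable}, is false for every $m\geq2n-1$.
\end{cor}

\begin{example}\textbf{Tori and spherical space forms.}
We have $MCC\equiv N^\#$ for all maps $T^m\to T^n$, and for all maps
$S^m\to S^n/G$ when $\#G\geq3$ \cite[1.11 and 4.2]{Ko4}. By theorem \ref{roots},
for $n\ge 2$ neither statement extends to all domains of any given dimension
$m\geq2n-1$.
\end{example}

(There is no conflict with the Wecken theorem for roots in \cite{GW}, which
concerns a different, ``geometric'' Nielsen number.)

Finally we give the counterpart of \cite[1.19]{Ko4} for arbitrary domains. If $N$
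is noncompact or $\chi(N)=0$, a nowhere zero vector field makes (ii)--(iv) true
for all $f$. So only the following case is of interest.

\begin{thm}\label{self}
Let $N$ be closed, with $\chi(N)\neq0$.
\begin{enumerate}
\item[(a)] Assume $n\neq8$. Conditions {\rm(ii)--(iv)} are equivalent for all $M$
and all $f\colon M\to N$ if and only if $N$ is a surface or an orientable
$4$-manifold.
\item[(b)] Assume $n=8$. They are equivalent for all $M$ and $f$ if $N$ is spin
and one of its half-spin bundles has zero Euler class. This fails if
$w_1(N)\neq0$ or if $w_2(N)$ is nonzero on $\pi_2(N)$.
\end{enumerate}
\end{thm}

\begin{rem}
Three matters are not settled here: the fake quaternionic planes in \ref{main},
the remaining $8$-manifolds in \ref{self}, and the single dimension $m=2n-2$ in
\ref{range} (where counterexamples are known for some $n$, e.g.\ $n=16,32,64$,
cf.\ \cite[1.28]{Ko4}).
\end{rem}

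The proofs rest on a description of Koschorke's invariant $\omega^\#$ by means of
two copies of $N\times N$, glued together away from the diagonal (section 2).
This is the fibrewise suspension used by Klein and Williams \cite{KW}; compare
also \cite{Cr}. The positive results come from constructing vector bundles on
this double (section 3). In section 4 we use a fibrewise Hopf construction, an
idea which belongs to the theory of fibrewise Hopf structures on sphere bundles
of Cook and Crabb \cite{CC}. Sections 5 and 6 deal with the homotopy fibre of
$N-\{*\}\subset N$. The special role played there by cohomology rings with one
generator is familiar from the rational inertness theorem of Halperin and Lemaire
\cite{HL} (see \cite{BCHST} for recent local versions). We need all primes and
argue directly.

\begin{con}
Manifolds are smooth and connected, and $M$ is closed. From now on $N$ is closed,
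too, and $n\geq2$. We write $\sim$ for homotopy and $S(B)$ for the sphere bundle
of a vector bundle $B$.

We use Adams' theorem \cite{A} in the following form: an element of odd Hopf
invariant in $\pi_{2n-1}(S^n)$ exists only for $n=2,4,8$. Since the Hopf
construction on a map $S^{n-1}\times S^{n-1}\to S^{n-1}$ of bidegree $(p,r)$ has
Hopf invariant $\pm pr$, the same restriction on $n$ holds if such a map exists
with $p,r$ odd, and in particular if $[\iota_{n-1},\iota_{n-1}]=0$. Facts about
homotopy groups of spheres are taken from \cite{To}.
\end{con}

\section{Looseness obstructions and lifting problems}

Put $X=N\times N$, with diagonal $\Delta$, and let $f=(f_1,f_2)\colon M\to X$ be
smooth and transverse to $\Delta$. The normal bundle of $C=f^{-1}(\Delta)$ is
identified with $f_1^*TN|C$, and to $x\in C$ we attach the constant path from
$f_1(x)$ to $f_2(x)$. A \emph{nullbordism} of $C$ consists of
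\begin{itemize}
\item a compact submanifold $Z\subset M\times[0,1)$ which meets $M\times0$
 transversely in $\partial Z=C\times 0$,
\item an isomorphism between its normal bundle and the pullback of $f_1^*TN$, and
\item paths from $f_1(x)$ to $f_2(x)$ which depend continuously on $(x,t)\in Z$,
\end{itemize}
extending the data on $C$. We write $\omega^\#(f)=0$ if a nullbordism exists.

Two points of $C$ lie in the same \emph{Nielsen class} if they are joined by a
path whose images under $f_1$ and $f_2$ are homotopic with fixed ends. By
definition $N^\#(f)$ is the number of classes which have no nullbordism. Thus
$\omega^\#(f)=0$ implies $N^\#(f)=0$, and the converse holds if there is at most
one class. The number $N^\#(f)$ and the vanishing of $\omega^\#(f)$ are homotopy
invariants, and $N^\#\leq MCC$. Moreover
\begin{equation}\label{upper}
 MCC\leq1\qquad\text{if $N$ is simply connected and $n\neq2$}.
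\end{equation}
For these facts see \cite[\S\S1--2]{Ko2} and \cite[3.6]{Ko4}.

Choose a Riemannian metric on $N$ and a small $\varepsilon>0$. Let $U\subset X$
consist of the pairs at distance $<\varepsilon$, and identify $\overline U$ with
the disk bundle of $TN$ over the first factor. Put
\[ X_0=X-U,\qquad \widehat X=X_+\cup_{X_0}X_-, \]
where $X_\pm$ are two copies of $X$. Let $i_\pm\colon X\to\widehat X$ be the two
inclusions and $q\colon\widehat X\to X$ the folding map.

\begin{prop}\label{double}
$\omega^\#(f)=0$ if and only if $i_+\circ f$ can be deformed into $X_-$.
\end{prop}

\begin{proof}
Let $H\colon M\times I\to\widehat X$ be such a deformation. The set
$i_+(\Delta)$ has the manifold neighbourhood $i_+(U)$, which misses $X_-$. Make
$H$ transverse to $i_+(\Delta)$, keeping both ends fixed, and let $Z$ be the
inverse image. For $(x,t)\in Z$ the path $qH(x,-)|[0,t]$ runs from $f(x)$ to a
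point $(z,z)$. Call its components $\theta_1,\theta_2$. Then
$\theta_1\theta_2^{-1}$ joins $f_1(x)$ to $f_2(x)$, and transport along
$\theta_1$ identifies the normal space $T_zN$ of $Z$ with $T_{f_1(x)}N$. This is
a nullbordism.

Conversely, let $Z$ be a nullbordism. We may assume that
$V_0=f^{-1}(\overline U)$ is a tubular neighbourhood of $C$ on which $f$ is a map
of disk bundles. Extend $V_0$ to a closed tubular neighbourhood
$V\subset M\times[0,1)$ of $Z$. The normal data extend $f|V_0$ to a map of disk
bundles $\beta\colon V\to\overline U$ with $\beta(x,t)=(f_1(x),f_1(x))$ on $Z$.
The given paths are a homotopy, relative to $\partial Z$, from $\beta|Z$ to
$(x,t)\mapsto f(x)$. Since $Z\cup V_0$ is a strong deformation retract of $V$,
the map $\beta$ is homotopic relative to $V_0$ to $(x,t)\mapsto f(x)$ on all of
$V$. By homotopy extension there is a map $G\colon M\times I\to X$ with
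$G|M\times0=f$ and $G|V=\beta$. Put $H=i_+G$ on $V$ and $H=i_-G$ outside $V$.
This is continuous because $G$ maps the frontier of $V$ into $X_0$. It starts at
$i_+f$ and ends in $X_-$.
\end{proof}

\begin{rem}\label{topinv}
Up to homotopy $\widehat X$ is the double mapping cylinder of
$X\leftarrow X-\Delta\to X$, and $X_\pm$ are its ends. Hence the vanishing of
$\omega^\#$ does not depend on the smooth structure of $N$.
\end{rem}

Consider the following two fibrations over $X$:
\begin{align*}
 \cF&=\{(x,\theta)\mid \theta\text{ is a path in $X$ from $x$ to }X_0\},\\
 \cP&=\{(x,\theta)\mid \theta\text{ is a path in $\widehat X$ from $i_+(x)$ to }X_-\}.
\end{align*}
A pair $f$ is loose precisely if it lifts to $\cF$, and $\omega^\#(f)=0$
precisely if it lifts to $\cP$. The inclusion $i_+$ induces a map $\cF\to\cP$
over $X$. The fibre $P$ of $\cP$ is the homotopy fibre of $i_-$. It is connected
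because $\widehat X$ arises from $X_-$ by attaching cells of dimensions $\geq n$.
Since $qi_-=\mathrm{id}$, it is equivalent to the loop space of the homotopy
fibre of $q$. Thus
\begin{equation}\label{loop}
 \text{every map } S^p\vee S^r\to P \text{ extends over } S^p\times S^r.
\end{equation}

Let $N_0$ be the complement of the open $\varepsilon$-ball around $*\in N$. The
second projection makes $(X,X-\Delta)$ a locally trivial pair over $N$. Therefore
the restriction of $\cF$ to $N=N\times\{*\}$ is equivalent to the path fibration
of the inclusion $N_0\subset N$. In particular, a pair $(g,*)$ is loose precisely
if $g$ can be deformed into $N_0$, and the fibre of $\cF$ is
\[ F=\text{homotopy fibre of } N_0\subset N. \]

\begin{lem}\label{real}
Let $K$ be a compact $d$-manifold with nonempty boundary, or a finite connected
complex with $2\dim K+1\leq d$. For every $m\geq d$ there are a closed
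$m$-manifold $M$ and a map $\rho\colon M\to K$ with a right homotopy inverse.

Consequently, if $g\colon K\to X$ lifts to $\cP$ but not to $\cF$, then
$N^\#(g\rho)=0<MCC(g\rho)$.
\end{lem}

\begin{proof}
In the first case project $M=\partial(K\times D^{m-d+1})$ to $K$. In the second
case first replace $K$ by a regular neighbourhood of a homotopy equivalent
polyhedron in $\R^d$.
\end{proof}

\section{Wecken theorems}

In this section we prove theorem \ref{main}(a).

\begin{lem}\label{compl}
Let $B$ be a Euclidean vector bundle of rank $n$. In each of the following cases
there are a bundle $B'$ of rank $n-1$ over the same base and isomorphisms
$v^\perp\cong B'_y$ which depend continuously on the unit vector $v\in B_y$:
\begin{enumerate}
\item[1.] $n=2$;
\item[2.] $n=4$ and $B$ is oriented;
\item[3.] $n=8$, $B$ is spin, and one of its real half-spin bundles has a unit
 section $\psi$. Here we may take $B'=\psi^\perp$.
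\end{enumerate}
\end{lem}

\begin{proof}
Send $w\in v^\perp$ to $v\wedge w\in\Lambda^2B$, to the selfdual part of
$v\wedge w$ in $\Lambda^2_+B$, or to the Clifford product $v\cdot w\cdot\psi$,
resp. In the last case $v\cdot w$ acts as a skew-adjoint isometry when $|w|=1$,
so the product is a unit vector in $\psi^\perp$. In each case we obtain an
injective linear map between spaces of dimension $n-1$.
\end{proof}

\begin{prop}\label{loose}
Let $N$ be homeomorphic to $S^n$ or to $\K P(2)$, where $\K=\R,\CC$ or $\HH$. If
$\omega^\#(f_1,f_2)=0$, then $(f_1,f_2)$ is loose.
\end{prop}

\begin{proof}
By \ref{topinv} we may assume that $N$ is the standard manifold. Let
$H\colon M\times I\to\widehat X$ deform $i_+f$ into $X_-$.

If $N=S^n$, shortest arcs deform the inclusion $X_0\subset X-\Delta$ into the map
$(y_1,y_2)\mapsto(y_1,-y_1)$, which is defined on all of $X$. So the inclusion
extends to a map $X_-\to X-\Delta$. Together with the identity on $X_+$ this gives
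a map $\widehat X\to X$. Its composite with $H$ deforms $f$ away from $\Delta$.

Now let $N=\K P(2)$. Over $X=\{(L_1,L_2)\}$ consider the real vector bundles
\[ A=\Hom_\K(L_2,L_1),\qquad B=\Hom_\K(L_2,L_1^\perp). \]
The inclusion $L_2\subset\K^3$ is a nowhere zero section $s=(a,b)$ of
$A\oplus B=\Hom_\K(L_2,\K^3)$, and $b$ vanishes precisely on $\Delta$. Any
nowhere zero section of $f^*(A\oplus B)$ defines a map $M\to N$ by taking images.
This map agrees with $f_1$ exactly where the $B$-component vanishes, and $f^*s$
defines $f_2$. So it suffices to deform $f^*s$, through nowhere zero sections,
until its $B$-component has no zeroes.

We claim that \emph{the bundle $b^\perp\subset B|X_0$ extends to a vector bundle
$B'$ over $X$}. For $\K=\R$ and $\CC$ this follows at once from lemma \ref{compl}.

For $\K=\HH$ the structure group $Sp(2)\times Sp(1)$ of $B$ lifts to $Spin(8)$.
The weights of $B$ are $\pm x_1\pm t$, $\pm x_2\pm t$. Hence one half-spin
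representation has the weight
\[ \tfrac12\big((x_1+t)-(x_1-t)-(x_2+t)+(x_2-t)\big)=0, \]
and the associated $8$-plane bundle $\Sigma$ has zero Euler class. Remove the
interior of a $16$-ball in $U$ from $X$. The complement has cohomology only in
degrees $0,4,8,12$, and $\pi_{11}(S^7)=0$. So $\Sigma$ has a unit section $\psi$
there. Over the boundary of the ball $\psi^\perp$ is a pullback of the tangent
bundle of $S^7$, hence trivial. Thus $\psi^\perp$ extends over $X$, and it is
isomorphic to $b^\perp$ over $X_0$ by lemma \ref{compl}. This proves the claim.

We obtain an isomorphism $\R\oplus B'\cong B$ over $X_0$ which takes $(1,0)$ to
$b$. Use it to glue $B$ over $X_+$ to $\R\oplus B'$ over $X_-$, and call the
resulting bundle $\widehat B$. Then $q^*A\oplus\widehat B$ has the nowhere zero
section
\[ \hat s=(a,b)\ \text{ on }X_+,\qquad \hat s=(a,(1,0))\ \text{ on }X_-. \]
Pull back by $H$, and identify $H^*q^*A$ and $H^*\widehat B$ with the products of
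$f^*A$ and $f^*B$ with $I$. Then $H^*\hat s$ is a homotopy of nowhere zero
sections. It starts at $f^*s$, and at its end the $B$-component has no zeroes.
\end{proof}

For surfaces we need a substitute for \eqref{upper}.

\begin{lem}\label{connect}
Let $A$ and $B$ be bundles of ranks $1$ and $2$ over $M$, $m\geq2$. Every nowhere
zero section $(a,b)$ of $A\oplus B$ is homotopic, through such sections, to a
section $(a',b')$ with the following property. For each component $Q$ of the
double covering $S(A)$, the set $\{b'=0,\ a'/|a'|\in Q\}$ is path connected or
empty.
\end{lem}

\begin{proof}
Make $b$ transverse to zero. Its zero set $C$ has codimension $2$ and splits into
the parts $C_Q$ on which $a/|a|\in Q$. There are disjoint compact path connected
sets $\Gamma_Q\supset C_Q$ over which $a/|a|$ extends to a section of $Q$.
Indeed, if $m\geq3$, connect the lifted components of $C_Q$ by paths in $Q$. In
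general position their projections are disjoint embedded arcs which meet $C$ only
in their ends, and we add these arcs to $C_Q$. If $m=2$, choose disjoint disks in
$M$, one for each $Q$ and equipped with a lifting to $Q$. Move the finitely many
lifted points of $C_Q$ into the lifted disk, one at a time, along paths whose
projections avoid the other points. This motion extends to an isotopy of $M$, and
we take for $\Gamma_Q$ the inverse images of the disks.

Let $\Gamma=\bigcup\Gamma_Q$. Choose a section $a'$ of $A$ which equals $a$ on
$C$ and is a positive multiple of the given unit section on $\Gamma$. Choose a
function $h\geq0$ whose zero set is $\Gamma$. The linear homotopies from $(a,b)$
to $(a',b)$ and on to $(a',hb)$ have no zeroes, and $hb$ vanishes exactly on
$\Gamma$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}(a).}
We may assume $m\geq n\geq2$. If $n\geq3$, there is at most one Nielsen class, and
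the claim follows from \ref{loose} and \eqref{upper}. If $N=S^2$, regard $f_2$ as
a section of $\R f_1\oplus f_1^\perp$. Lemma \ref{connect} gives $MCC\leq1$, and
we conclude in the same way.

Let $N=\R P(2)$, and pull $A$, $B$, $s$ back to $M$. Lifting paths to $S^2$ shows
that two coincidence points are Nielsen equivalent precisely if the values of $a$
at these points lie in the same component of $S(A)$. If $S(A)$ is connected, there
is at most one class, $MCC\leq1$ by \ref{connect}, and \ref{loose} applies again.

Otherwise $A$ is trivial and $MCC\leq2$. Then $B\cong f_1^*TN$, and the Nielsen
classes are the sets $C_\pm$ where $s=(\pm1,0)$. If $N^\#=2$ we are done. If not,
one class, say $C_+$, has a nullbordism. Regard $S(\R\oplus B)$ as the fibrewise
one point compactification of $B$ with origin $(1,0)$. By the Pontryagin--Thom
construction $s$ is homotopic to the section $(-1,0)$, so that $f_2\sim f_1$. But
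$MCC(f_1,f_1)\leq1$ since $M$ is connected, and a small perturbation of
$(f_1,f_1)$ has at most one Nielsen class. Once more \ref{loose} completes the
proof.\hfill$\Box$

\section{Selfcoincidences and Hopf invariants}

Write $T=TN$. Given a map $g\colon K\to N$, we say that \emph{$\gamma(g)=0$} if
the sections $0$ and $\infty$ of the fibrewise one point compactification of
$g^*T$ are homotopic as sections. For a map $f\colon M\to N$ we have
\begin{equation}\label{euler}
 N^\#(f,f)=0\iff\gamma(f)=0
\end{equation}
(compare \cite[\S5]{Ko4}). Indeed, perturb one copy of $f$ along a small generic
section of $f^*T$. The zero set of this section is the only Nielsen class, and
short geodesics supply the paths on any nullbordism of its normal data. So
\eqref{euler} is the Pontryagin--Thom correspondence.

\begin{prop}\label{hopf}
Assume $\chi(N)\neq0$, $n\geq4$, and one of the following:
\begin{enumerate}
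\item[1.] $n\neq4,8$;
\item[2.] $N$ is not orientable;
\item[3.] $n=8$ and $w_2(N)$ is nonzero on $\pi_2(N)$.
\end{enumerate}
Let $Y\to N$ be a fibration with simply connected fibres of finite type, and let
$j\colon S(T)\to Y$ be a map over $N$ which is a mod $2$ homology equivalence on
fibres. Then there are a finite connected complex $K$ of dimension $\leq2n$ and a
map $g\colon K\to N$ with $\gamma(g)=0$ which does not lift to $Y$.
\end{prop}

\begin{proof}
In the three cases let $\ell\colon L\to N$ be a point, an orientation reversing
loop, or a $2$-sphere on which $w_2\neq0$, resp. Split
$\tau=\ell^*T=\R\oplus\tau'$, so that $S=S(\tau)$ is a bundle of pointed spheres.
Put
\[ K=S(T)\cup(S\times_LS), \]
where the fibrewise wedge $S\vee_LS$ is attached to $S(T)$ by folding, followed by
the bundle map over $\ell$. Let $g\colon K\to N$ be the projection.

Over $S(T)$ the rays from $0$ to $\infty$ define a homotopy between these two
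sections. Over $L$ the paths from $0$ to $\infty$ form a fibration which is
equivalent, via the ray through the base point, to a fibrewise loop space. Loop
multiplication therefore extends our homotopy from $S\vee_LS$ to $S\times_LS$.
Hence $\gamma(g)=0$.

Suppose that $g$ lifts to $Y$. We get fibre maps $\phi\colon S(T)\to Y$ and
$\mu\colon S\times_LS\to\ell^*Y$, where $\mu$ restricts to $\phi$ on both axes.
Localize $Y$ fibrewise at $2$ and identify it, via $j$, with the localization of
$S(T)$. Let $d\in\Z_{(2)}$ be the degree of $\phi$ on the fibres. The twisted
Euler class $e$ of $T$ is the transgression of the generator of the fibre, so
naturality gives $de=e$. As $e$ takes the value $\chi(N)\neq0$ on the fundamental
class, $d=1$.

Apply the Hopf construction fibrewise to $\mu$. On each fibre we obtain an element
of $\pi_{2n-1}(S^n)\otimes\Z_{(2)}$ with Hopf invariant $\pm1$. Hence $n=4$ or
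$8$, which disposes of case 1, and the stable class $h$ of this element is a unit
multiple of $\nu$ or $\sigma$, resp.

The fibrewise join $S*_LS$ and the fibrewise suspension of $S$ are the fibrewise
compactifications of $\tau\oplus\tau'$ and of $\tau$, and the Hopf construction
preserves base points. After stabilizing and cancelling $\tau$, we obtain a
$2$-local stable map from the Thom space $L^{\tau'}$ to $S^0$ which restricts to
$h$ on the bottom cell. In case 2 this Thom space is $S^{n-1}\cup_2e^n$, so
$2h=0$. In case 3 it is $S^7\cup_\eta e^9$, so $\eta h=0$. Both are impossible,
since $2\nu$, $2\sigma$ and $\eta\sigma$ are nonzero in the $2$-local stable
stems.
\end{proof}

\noindent\textbf{Proof of theorem \ref{self}.}
In the cases where equivalence is claimed, lemma \ref{compl} applies to $T$. The
fibrewise compactification of $T$ is a union of two disk bundles along $S(T)$.
Glue the pullback of $T$ over the first to the pullback of $\R\oplus B'$ over the
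second, using $T_y=\R v\oplus v^\perp\cong\R\oplus B'_y$ at $v\in S(T)$. If
$\gamma(f)=0$, the pullbacks of this bundle by $0\circ f$ and $\infty\circ f$ are
isomorphic. Thus $f^*T\cong\R\oplus f^*B'$, and (iv) implies (ii).

In the other cases $n$ is even and at least $4$. Apply \ref{hopf} to $Y=S(T)$, and
let $f=g\rho$ with $\rho$ as in \ref{real}. Then $N^\#(f,f)=0$ by \eqref{euler},
but $f^*T$ has no nowhere zero section.\hfill$\Box$
\medskip

For two kinds of targets we can rule out large deformations as well.

\begin{cor}\label{except}
Assume that either
\begin{enumerate}
\item[1.] $n\geq4$ is even, $\pi_1(N)\cong\Z_2$ and the universal covering space
 is a mod $2$ homology sphere; or
\item[2.] $N$ is simply connected and has the integral cohomology ring of
 $\CC P(4)$.
\end{enumerate}
Then for every $m\geq4n+1$ there is a map $f\colon M^m\to N$ with
$N^\#(f,f)=0<MCC(f,f)$.
\end{cor}

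\begin{proof}
In case 1 let $p\colon N'\to N$ be the universal covering and $G=\Z_2$. Then
$\chi(N)=1$. The covering involution has degree $-1$ by the Lefschetz theorem, so
$N$ is not orientable. In case 2 let $p\colon N'\to N$ be the principal bundle
with group $G=S^1$ whose Euler class $x$ generates $H^2(N)$. By the homotopy and
Gysin sequences $N'$ is a homotopy $9$-sphere. Here $\chi(N)=5$, and
$Sq^2x^3=x^4$ shows that $w_2(N)$ is nonzero on $H_2(N)=\pi_2(N)$.

In both cases let
\[ Y=\{(y,z)\in N'\times N'\mid p(y)\neq p(z)\}/G, \]
fibred over $N$ by $p(y)$. The fibre is the complement of an orbit in $N'$. It is
simply connected, and by Alexander duality the inclusion of a meridian $S^{n-1}$
is a mod $2$ homology equivalence. So horizontal lifts of short geodesics define a
map $j\colon S(T)\to Y$ as in \ref{hopf}. By \ref{hopf} and \ref{real} there is an
$f$ with $N^\#(f,f)=0$ which does not lift to $Y$.

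If $(f,f)$ were loose, there would be a map $f'\sim f$ which differs from $f$
everywhere (since $X-\Delta\to N$ is a fibration, we need to deform only one of
the maps). The homotopy gives an isomorphism $f^*N'\cong f'^*N'$ of principal
bundles. Its graph is a lifting of $f$ to $Y$, a contradiction.
\end{proof}

\section{Roots and cup products}

Let $V$ be a closed simply connected $n$-manifold, $V_0$ the complement of one or
more disjoint open balls, and $F$ the homotopy fibre of $V_0\subset V$. Thus $F$ is
the part over $V_0$ of a fibration $\Pi\to V$ with contractible total space. The
coboundary and excision yield
\begin{equation}\label{fibre}
 \widetilde H^j(F)\cong H^{j+1}(\Pi,F)\cong\bigoplus_{\text{balls}}H^{j-n+1}(\Omega V),
\end{equation}
and similarly in homology. A class in $H^*(F)$ has \emph{filtration $\geq i$} if it
vanishes over the $(i-1)$-skeleton of $V_0$. This is the multiplicative filtration
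of the Serre spectral sequence. Since $V_0$ retracts by deformation onto an
$(n-1)$-complex,
\begin{equation}\label{zero}
 uv=0\quad\text{if the filtrations of $u$ and $v$ add up to at least $n$.}
\end{equation}

\begin{lem}\label{filt}
Take coefficients in a field.
\begin{enumerate}
\item[(a)] If $H^i(V)\neq0$ for some $0<i<n$, then every class in $H^{n-1}(F)$ has
filtration $\geq i$.
\item[(b)] Assume that just one ball is removed. Let $k>0$ be minimal with
$H^k(V)\neq0$, and let $0\neq x\in H^k(V)$. If $x$ does not generate the algebra
$H^*(V)$, then the class in $H^{n+k-2}(F)$ which corresponds under \eqref{fibre} to
the cohomology suspension of $x$ has filtration $\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Triangulate $V$ so that the balls are $n$-simplices, and order the vertices. Take
for $\Pi\to V$ a Kan fibration of simplicial sets, use normalized cochains, and
identify cochains on $V$ with their pullbacks. Cochains on $V$ vanish in degrees
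$>n$. A product which has a factor of degree $\geq i$ coming from $V$ vanishes over
the $(i-1)$-skeleton. Let $\mu$ be the cochain dual to one of the removed
simplices. It vanishes on $V_0$ and generates $H^n(V)$.

(a) By Poincar\'e duality there are cocycles $a,b$ of degrees $i,n-i$ and a cochain
$c'$ on $V$ with $dc'=ab-\mu$. Choose $s$ on $\Pi$ with $ds=b$. Then
$z=(-1)^ias-c'$ satisfies $dz=\mu$, and $z|F$ is a cocycle of filtration $\geq i$.
By \eqref{fibre} these cocycles, one for each ball, span $H^{n-1}(F)$.

(b) The ideal $J=xH^*(V)$ contains $H^n(V)$. It does not contain all classes of
positive degree, for otherwise $x$ would generate the algebra. Choose a homogeneous
class $b\notin J$ with $0<|b|<n$. By duality there is a class $a$ of degree
$n-|b|\geq k$ with $ab=[\mu]$ which annihilates $J\cap H^{|b|}(V)$. Again by duality,
$xa=0$.

Denote representing cocycles by the same letters. Choose cochains $c,c'$ on $V$ and
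$t,s$ on $\Pi$ such that
\[ dc=xa,\qquad dc'=ab-\mu,\qquad dt=x,\qquad ds=b. \]
The cochains $cb$ and $xc'$ vanish since they have degree $n+k-1>n$. Therefore
\[ z=tas-cs-(-1)^{|a|}tc'\qquad\text{satisfies}\qquad dz=\pm t\mu. \]
On a fibre $\Omega V$ the cochain $t$ represents the cohomology suspension of $x$.
So $z|F$ represents the class in question, up to sign. Each term of $z$ has a factor
of degree $\geq|a|\geq k$ which comes from $V$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{roots}.}
Let $\theta_1,\dots,\theta_r$ be loops at $*$ whose classes $g_1,\dots,g_r$ are
nontrivial and generate $\pi=\pi_1(N)$. Put $\Theta=S^{n-1}\times S^{n-1}$.

\emph{Step 1: construction.} The boundary of $N_0\times D^{n-1}$ contains $2r$
disjoint sets of the form $\partial N_0\times(\text{small disk})$. Take $r$ copies
of $\Theta\times[0,1]$. In each copy glue tubular neighbourhoods of the first axis of
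$\Theta\times0$ and of the second axis of $\Theta\times1$ to two of these sets. We
obtain a compact $(2n-1)$-manifold $W$ with nonempty boundary.

Let $c\colon N\to N$ be a map, homotopic to the identity relative to $*$, which
collapses the closed $\varepsilon$-ball to $*$. Define $g\colon W\to N$ by
$g(y,w)=c(y)$ on $N_0\times D^{n-1}$, and by $g(z,t)=\theta_i(t)$ on the $i$-th copy
of $\Theta\times[0,1]$.

Over $N_0\times D^{n-1}$ the pair $(g,*)$ lifts to $\cF$ and hence to $\cP$. Over
$\Theta\times[0,1]$ the pullback of $\cP$ is fibre homotopically trivial. To extend
the lifting we need only a map $\Theta\to P$ with prescribed free homotopy classes on
the two axes. It exists by \eqref{loop}. Thus $(g,*)$ lifts to $\cP$. In view of
\ref{real} it remains to show that $g$ cannot be deformed into $N_0$. Suppose that it
can.

\emph{Step 2: consequences of a deformation.} Let $\tilde N_0\subset\tilde N$ be the
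inverse image of $N_0$ in the universal covering space, and fix a point $\tilde*$
over $*$. The group
\[ H_{n-1}(F)\cong H_n(\tilde N,\tilde N_0) \]
has a basis $\{e_h\}_{h\in\pi}$ consisting of the balls around the points
$h\tilde*$, all oriented by one orientation of $\tilde N$. The group $\pi$ acts by
$h'e_h=\pm e_{h'h}$, where the sign depends only on $h'$.

Restrict the deformation to $N_0\times\{\text{point}\}$. The track of $\partial N_0$
starts at the constant map, so it is a map $(D^n,S^{n-1})\to(N,N_0)$. Let
$\lambda=\sum a_he_h$ be the class of its lifting with centre $\tilde*$. This disk
and the final stage of the deformation on $N_0$ form a selfmap of $(N,N_0)$ which, as
a selfmap of $N$, is homotopic to the identity. Computing its degree with twisted
integer coefficients, we get
\begin{equation}\label{sum}
 \textstyle\sum_h a_h=1.
\end{equation}

On the $i$-th copy of $\Theta\times0$ the deformation defines a map $\Theta\to F$.
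Up to sign, its first axis represents $\lambda$. Its second axis represents
$\pm g_i\lambda$, as we see by sliding it to $\Theta\times1$. Hence, for classes
$u,v\in H^{n-1}(F)$ with coefficients in a field,
\begin{equation}\label{cup}
 uv=0\quad\Longrightarrow\quad
 u(\lambda)\,v(g_i\lambda)=(-1)^n\,u(g_i\lambda)\,v(\lambda).
\end{equation}

\emph{Step 3: $\pi$ has order $2$.} As $\tilde N_0$ has the homotopy type of an
$(n-1)$-complex, \eqref{cup} applies to all rational classes which come from
$\tilde N_0$. These are the linear forms on
\[ \Lambda=H_n(\tilde N,\tilde N_0;\Q)/H_n(\tilde N;\Q). \]
Here $H_n(\tilde N;\Q)$ is zero if $\pi$ is infinite and is spanned by $\sum e_h$
otherwise. The $a_h$ are integers and $\pi\neq1$, so by \eqref{sum} the image of
$\lambda$ in $\Lambda$ is nonzero. Choose $u$ with $u(\lambda)=1$ and let $v$ vary.
Then \eqref{cup} shows that the line $\Q\lambda\subset\Lambda$ is invariant under
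each $g_i$, hence under $\pi$.

If $\pi$ is infinite this is impossible, since $\lambda$ has finite nonempty support.
If $\pi$ is finite, identify $\Lambda$ with the vectors whose coordinates add up to
zero. Then $\lambda$ becomes $\sum(a_h-1/\#\pi)e_h$, and $\pi$ acts on it by signs.
So all its coordinates have the same nonzero absolute value, and both signs occur.
Adding two coordinates of opposite sign, we see that $2/\#\pi$ is an integer. Thus
$\pi=\{1,h\}$, and
\[ \lambda=ae_1+(1-a)e_h,\qquad h\lambda=\pm\big((1-a)e_1+ae_h\big) \]
for some $a\in\Z$.

\emph{Step 4: we are in the excluded case.} Now $\tilde N_0$ is the complement of two
balls. It is homotopy equivalent to the wedge of a once punctured $\tilde N$ with one
of the boundary spheres (compare the proof of \cite[1.22]{Ko4}). The retraction to
this sphere has degrees $1$ and $-1$ on the two boundary spheres. So the composite
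$\Theta\to F\to\tilde N_0\to S^{n-1}$ has degree $\pm(2a-1)$ on both axes, and
$n\in\{2,4,8\}$.

Finally suppose that $\tilde N$ is not a mod $2$ homology sphere. Define
$u,v\in H^{n-1}(F;\Z_2)$ by $u(e_1)=u(e_h)=v(e_1)=1$ and $v(e_h)=0$. The class $u$
comes from $\tilde N_0$ and has filtration $\geq n-1$. By \ref{filt}(a), $v$ has
filtration $\geq1$. Hence $uv=0$ by \eqref{zero}, and \eqref{cup} gives
$1-a\equiv a\pmod2$, which is absurd. So $N$ is one of the manifolds which the theorem
excludes.\hfill$\Box$

\section{Roots and Whitehead products}

In the next two statements $N$ is simply connected and $n\geq4$. Then $N_0$ is simply
connected and $F$ is $(n-2)$-connected.

\begin{lem}\label{white}
If there are $\alpha\in\pi_p(F)$ and $\beta\in\pi_r(F)$ with $[\alpha,\beta]\neq0$,
then for every $m\geq2(p+r)+1$ there is a map $f\colon M^m\to N$ with
$N^\#(f,*)=0<MCC(f,*)$.
\end{lem}

\begin{proof}
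A representative of $[\alpha,\beta]$ is a sphere in $N_0$ together with a nullhomotopy
in $N$. Use the sphere to form $K=N_0\cup e^{p+r}$, and the nullhomotopy to extend the
inclusion of $N_0$ to $g\colon K\to N$. The obstruction to extending the obvious
lifting $N_0\to\cF$ over the new cell is $\pm[\alpha,\beta]$. Its image in
$\pi_{p+r-1}(P)$ vanishes by \eqref{loop}. So $(g,*)$ lifts to $\cP$.

Suppose that $g$ is homotopic to a map $\phi\colon K\to N_0$. The maps
$N_0\subset K\to N_0$, together with this homotopy, induce maps of homotopy fibres
over $N$,
\[ F\longrightarrow\operatorname{hofib}(g)\longrightarrow F. \]
The first of them kills $[\alpha,\beta]$. But $H_*(N_0)\to H_*(N)$ is injective, so
$\phi|N_0$ induces the identity in homology and is a homotopy equivalence. Then the
displayed composite is a homotopy equivalence as well, a contradiction. Now apply
\ref{real}.
\end{proof}

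\begin{prop}\label{mono}
Assume that all Whitehead products $\pi_p(F)\times\pi_r(F)\to\pi_{p+r-1}(F)$ with
$p+r\leq\frac52n-3$ vanish. Then $N$ is a homotopy sphere or has the integral
cohomology ring of $\CC P(2)$, $\CC P(4)$ or $\HH P(2)$.
\end{prop}

\begin{proof}
Let $\FF$ be a prime field over which $N$ is not a homology sphere, and let $k>0$ be
minimal with $H^k(N;\FF)\neq0$. Then $2\leq k\leq n/2$. By the Hurewicz theorem modulo
a Serre class there are $x\in H^k(N;\FF)$ and $\alpha\in\pi_k(N)=\pi_{k-1}(\Omega N)$
such that $x$ is nonzero on $\alpha$.

The part of $F$ over $\partial N_0$ is equivalent to $S^{n-1}\times\Omega N$, so
$\alpha$ gives a map $S^{n-1}\times S^{k-1}\to F$. It is nullhomotopic on the second
axis because $k-1\leq n-2$. Hence it factors up to homotopy through
\[ (S^{n-1}\times S^{k-1})/S^{k-1}\simeq S^{n-1}\vee S^{n+k-2}
   \xrightarrow{\ (\iota,\beta)\ }F. \]
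Let $u\in H^{n-1}(F;\FF)$ and $v\in H^{n+k-2}(F;\FF)$ correspond under \eqref{fibre}
to $1$ and to the cohomology suspension of $x$. By construction $u(\iota)\neq0$ and
$v(\beta)\neq0$. Since $2n+k-3\leq\frac52n-3$, the map $(\iota,\beta)$ extends over
$S^{n-1}\times S^{n+k-2}$. The two spheres have different dimensions, and it follows
that $uv\neq0$. Now $u$ has filtration $\geq n-k$ by \ref{filt}(a). In view of
\eqref{zero} and \ref{filt}(b), $x$ must generate $H^*(N;\FF)$.

Thus over every prime field the cohomology algebra has a single generator, of degree
at least $2$. It is never nonzero in two consecutive degrees, so $H^*(N;\Z)$ has no
torsion. It follows that $H^*(N;\Z)=\Z[x]/(x^{l+1})$, where $|x|=k$ and $kl=n$. If
$l=1$, then $N$ is a homotopy sphere.

Let $l\geq2$, so that $k$ is even. Over any field, the $E_2$-term of the
Eilenberg--Moore spectral sequence for $\Omega N$ is the tensor product of an exterior
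algebra on a generator of degree $k-1$ and a divided power algebra on a generator of
degree $n+k-2$. So below degree $n+k-2$ the reduced integral homology of $\Omega N$
consists only of $H_{k-1}\cong\Z$. Construct $(\iota,\beta)$ as above from a generator
$\alpha$ of $\pi_k(N)$. By \eqref{fibre} this map induces isomorphisms in integral
homology in degrees $\leq2n-2$, and hence it is injective on $\pi_{2n-3}$. By
assumption $[\iota,\iota]=0$ in $F$. Therefore the Whitehead square of $S^{n-1}$
vanishes, and $n=4$ or $8$. This leaves only $(k,l)=(2,2)$, $(2,4)$ and $(4,2)$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}(b).}
If $N$ is not simply connected, theorem \ref{roots} applies unless $N$ is one of the
manifolds excluded there. These are $\R P(2)$ and manifolds covered by case 1 of
corollary \ref{except}.

Let $N$ be simply connected. A homotopy sphere is homeomorphic to $S^n$ by the
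theorems of Smale, Freedman and Perelman, and a smooth simply connected $4$-manifold
with the cohomology ring of $\CC P(2)$ is homeomorphic to $\CC P(2)$ \cite{F}. So by
our assumptions $N$ is not a homotopy sphere (in particular $n\geq4$), and its
cohomology ring is not that of $\CC P(2)$ or $\HH P(2)$. If it is that of $\CC P(4)$,
use case 2 of \ref{except}. Otherwise \ref{mono} provides a nonzero Whitehead product,
and \ref{white} yields the required maps for all $m\geq5n-5$.

In every case all dimensions $m\geq5n$ are covered.\hfill$\Box$

\end{document}
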